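\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Non-uniqueness for a two species model of tissue growth\\ with a common velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a standard model of living tissues, two populations of cells move with the same Darcy velocity and differ only by their growth rates. Weak solutions are known to exist for general pressure laws, but their uniqueness has remained open.

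We show that uniqueness fails in every dimension $d\ge3$, without drift, forcing or vacuum. The growth rates are constant. The total density is bounded above and below, and is initially smooth except at one point. The result holds for pressure laws which are soft enough at high density, in particular for $p=n/(1+n)$ and for all fast diffusion exponents $0<m<(d-2)/d$, that is, below the range of the Aronson--B\'enilan estimate. Dense droplets act as fixed sources and drive a chain of horseshoes, which amplifies a displacement coming from arbitrarily small scales. For the logarithmic pressure, we prove uniqueness in the same class of solutions.
\end{abstract}

\section*{Introduction}

When several populations of cells share a tissue, mechanical models let all of them move down the gradient of one pressure, which depends on the total density, and distinguish them by their growth rates \cite{CGP,BHIM}. In the simplest such system, one population proliferates and the other does not. We set it on a torus $\mathbb T^d$,
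\begin{equation}\label{sys}
\left\{\begin{array}{l}
\p_tn_1-\dv(n_1\nabla p)=n_1,\\[4pt]
\p_tn_2-\dv(n_2\nabla p)=0,
\end{array}\right.
\qquad n=n_1+n_2,\qquad p=P(n).
\end{equation}
We always assume that
\begin{equation}\label{as1}
P\in C^\infty(0,\infty),\qquad P'>0,\qquad\text{and we set}\quad \Phi(n)=\int_1^n rP'(r)\,dr .
\end{equation}
A {\em weak solution} is a pair of bounded nonnegative functions, with $\inf n>0$ and $\nabla p\in L^2_{t,x}$, which satisfies \eqref{sys} and the initial condition in the sense of distributions. For the counterexample we also assume
\begin{equation}\label{as2}
d\ge3,\qquad \lim_{n\to\infty}\Phi(n)=\infty,\qquad \lim_{n\to\infty}n^{1+2/d}P'(n)=0 .
\end{equation}
For $P=n^{m-1}/(m-1)$, this means $0\le m<(d-2)/d$, while the Aronson--B\'enilan bound $\Delta p\ge-C/t$ holds for $m>(d-2)/d$ \cite{AB}. The law $P=n/(1+n)$ is also allowed. Since \eqref{as2} only concerns large densities, $P$ may coincide with $n^\gamma$ up to any given density.

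The existence theory for systems such as \eqref{sys} is well developed. It covers smooth positive total densities \cite{BHIM}, vacuum in dimension one \cite{CFSS} and in higher dimensions \cite{GPS,PX}, and general pressure laws including fast diffusion \cite{J1}. Much less is known about uniqueness. Without growth, $n$ solves a closed equation, and classical solutions with $n>0$ are unique \cite{DJ}. With growth and $P=n^\gamma$, Jacobs \cite{J2} constructs solutions whose pressure determines the flow, and leaves open whether the same data can produce two pressures. The recent examples of non-uniqueness in \cite{CJSY,EP} need two different drifts, which push the species into each other. In \cite{GSV}, several segregated solutions are obtained by prescribing the total density on the interface. In all these examples, the freedom lies in the behaviour at an interface.

We show that \eqref{sys} itself is not well posed, although the total density solves the uniformly parabolic equation
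\begin{equation}\label{eqn}
\p_tn=\Delta\Phi(n)+f,\qquad n(0)=n^0,\qquad v:=-\nabla P(n),
\end{equation}
with the bounded source $f=n_1$. We need two results on \eqref{eqn}. The first one describes how the velocity $v$ depends on $f$. We write $L(r)=r\,(1+\log_+\frac1r)$.

\begin{theorem}[A priori estimates]\label{th:est}
Assume \eqref{as1}, $1\le n^0\le M$ and $0\le f,\tilde f\le M$. Let $v,\tilde v,\bar v$ be the velocities given by \eqref{eqn} with the sources $f,\tilde f,0$. For $0<t\le1$, with $C$ depending only on $P$, $M$ and the torus,
\begin{equation}\label{est1}
|v|\le \frac C{\sqrt t},\qquad |v-\bar v|\le C\sqrt t,\qquad |(v-\bar v)(t,x)-(v-\bar v)(t,y)|\le CL(|x-y|).
\end{equation}
Moreover $\tilde v-v=K[\tilde f-f]$, where $K[g](t,x)=\int_0^t\!\int K(t,x;s,y)g(s,y)\,dyds$. The kernel depends on $f$ and $\tilde f$, and satisfies
\begin{equation}\label{est2}
|K|+\min(\sqrt s,\sqrt{t-s})\,|\nabla_yK|\le C(t-s)^{-\frac{d+1}2}e^{-|x-y|/\sqrt{t-s}} .
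\end{equation}
\end{theorem}

The second result says that bounded initial data can imitate a steady family of point sources. Let $\Gamma$ be the Newton kernel of $\R^d$. Consider a set $S=\{x_j\}\subset B_{1/10}\setminus\{0\}$ and charges $q_j$ such that, for some $c_S\in(0,\frac18)$ and all $i\neq j$,
\begin{equation}\label{charges}
|x_i-x_j|\ge8c_S\max(|x_i|,|x_j|),\qquad c_S\le q_j|x_j|^{2-d}\le 1/c_S .
\end{equation}
Their field is $E(x)=-\sum_jq_j\nabla\Gamma(x-x_j)$.

\begin{theorem}[Persistent sources]\label{th:src}
Assume \eqref{as1}, \eqref{as2}, \eqref{charges}, $P'(1)=1$, and that the side of the torus is at least $1$. For each small $a>0$ there is an initial density $1\le n^0\le M_a$, smooth outside the origin, whose velocity $\bar v$ for the law $P/a$ has the following property. For every $\delta>0$, for $a$ small enough, and whenever $0<|x|\le a^2$, $\dist(x,S)\ge\delta|x|$ and $t\le|x|^2/\delta$,
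\begin{equation}\label{src}
\sum_{i=0}^2|x|^{1+i}\,|\nabla^i(\bar v-E)(t,x)|\le
\begin{cases}C_\delta&\text{in all cases},\\ \e_\delta(a)&\text{if } t\ge\sqrt a\,|x|^2,\end{cases}
\end{equation}
where $\e_\delta(a)\to0$ as $a\to0$. All bounds depend on $(x_j,q_j)$ only through $c_S$.
\end{theorem}

From these two theorems we deduce our main result.

\begin{theorem}[Non-uniqueness]\label{th:main}
Assume \eqref{as1} and \eqref{as2}. There are bounded data $n_1^0,n_2^0\ge0$, with $n_1^0+n_2^0\ge1$ smooth outside one point, and a time $T_0>0$, for which \eqref{sys} has two weak solutions on $(0,T_0)$. Their velocities are log-Lipschitz for $t>0$, and their pressures differ on every interval $(0,t)$.
\end{theorem}

Some restriction on $P$ is necessary, since we prove in the Appendix that weak solutions are unique for $P=\log n$. The pure power law $P=n^\gamma$, $\gamma>0$, is covered by neither result.

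The mechanism is a feedback loop. Displacing some cells of the first species displaces the source in \eqref{eqn}. This creates a dipole field, which displaces other cells. Over a short time the gain of the loop is small, unless the flow stretches strongly. With Theorem~\ref{th:src}, we create thin tubes which accumulate at the origin. In each of them the flow follows $N$ iterates of a Smale horseshoe with multiplier $\lambda$. A fraction $(2/\lambda)^N$ of the cells crosses the tube and their displacement is multiplied by $\lambda^N$, so that the dipole can gain a factor $2^N$. We place a group of cells in front of each tube. It is displaced by the group which has just crossed the preceding, smaller tube. The chain has no first link, and thus needs no initial perturbation.

Cascades from small to large scales also produce non-uniqueness for the Navier--Stokes and Euler equations \cite{CP,Choi,HQSZ}. Standing singularities are a known feature of very fast diffusion \cite{V}, and chaotic advection by sources and sinks goes back to \cite{JA}.

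Sections \ref{s1}, \ref{s2} and \ref{s3} contain the proofs of the three theorems, and Section \ref{s4} lists some open questions.

\section{Proof of Theorem \ref{th:est}}\label{s1}

Let $n,\tilde n,\bar n$ be the three solutions. They take values in $[1,2M]$, so the equation is uniformly parabolic. We use the interior estimates of \cite[Ch.~III, IV]{LSU} on cylinders of radius $\sqrt t/2$, rescaled to unit size. There $n$ is H\"older continuous. Since $\p_t\Phi(n)=\Phi'(n)(\Delta\Phi(n)+f)$, it is bounded in $W^{2,1}_q$ for all $q<\infty$. Hence $n$ and $\nabla n$ are bounded in H\"older norm, and $\bar n$ is bounded with all its derivatives. In particular $|v|\le C/\sqrt t$.

The difference $u=\tilde n-n$ satisfies
\[
\p_tu=\Delta(\alpha u)+\tilde f-f,\qquad \tilde v-v=-\nabla(\gamma u),\qquad (\alpha,\gamma)=\int_0^1(\Phi',P')(n+\theta u)\,d\theta .
\]
Let $G(t,x;s,y)\ge0$, $0<s<t$, be the fundamental solution of $\p_t-\Delta(\alpha\,\cdot)$. It also solves the backward equation $\p_sG+\alpha\Delta_yG=0$. Since $\|u(s)\|_{L^1}\le Cs$, Duhamel's formula holds from time $0$, with $K=-\nabla_x(\gamma G)$.

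We lift the equation to $\R^d$ and test it on $(s,t)$ with $\psi=\exp\sqrt{1+|x-y|^2/(t-s)}$. As $|\Delta\psi|\le C\psi/(t-s)$, we find $\int G\psi\,dx\le C$. The interior estimates on a cylinder of radius $\sqrt{t-s}/2$ then give
\[
G+\sqrt{t-s}\,|K|\le C(t-s)^{-d/2}e^{-|x-y|/\sqrt{t-s}} .
\]
The gradient estimate for the backward equation, on a cylinder of radius $\frac12\min(\sqrt s,\sqrt{t-s})$, completes \eqref{est2}.

Choosing $\tilde f=0$, we obtain $|n-\bar n|\le Ct$ and $|v-\bar v|\le C\sqrt t$. Therefore $w=\Phi(n)-\Phi(\bar n)=O(t)$ solves
\[
\p_tw-\Phi'(n)\Delta w=\Phi'(n)f+(\Phi'(n)-\Phi'(\bar n))\Delta\Phi(\bar n)=O(1).
\]
With H\"older coefficients and a bounded right-hand side, the gradient of a solution is log-Lipschitz in the interior. This follows from the Gaussian bounds on the first two derivatives of the fundamental solution \cite[Ch.~IV, \S13]{LSU}. Scaling back, $\nabla w$ is $O(\sqrt t)$ and has the modulus $CL$. The last bound in \eqref{est1} follows from $v-\bar v=-\nabla w/n-(1/n-1/\bar n)\nabla\Phi(\bar n)$. \qed

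\medskip
We record three consequences of \eqref{est2}. If $0\le g\le1$ and $\int g(s)\,dy\le m$ for $s\le t$, then
\begin{equation}\label{c1}
|K[g](t,x)|\le C\int_0^t\min\big(\theta^{-1/2},m\,\theta^{-\frac{d+1}2}\big)d\theta\le Cm^{1/d}.
\end{equation}
If in addition $g(s)$ vanishes in $B(x,r)$ for $s\le t$, then for all $i\ge0$
\begin{equation}\label{c2}
|K[g](t,x)|\le C_i\,m\,r^{-d-1}(t/r^2)^i .
\end{equation}
Finally, let $0\le g,\tilde g\le\e$, and assume that for each $s\le t$ the measures $g(s)$ and $\tilde g(s)$ have a coupling supported in $\{|y-\tilde y|\le r\}$. We use the bound on $K$ when $t-s\le r^2$, and the bound on $\nabla_yK$ otherwise, to get
\begin{equation}\label{c3}
|K[\tilde g-g](t,x)|\le C\e L(r).
\end{equation}

\section{Proof of Theorem \ref{th:src}}\label{s2}

We set $\varphi=\Phi(\bar n)/a$, so that
\[
b(\varphi)\,\p_t\varphi=\Delta\varphi,\qquad \bar v=-\nabla\varphi/\bar n,\qquad b(\varphi)=a/\Phi'(\Phi^{-1}(a\varphi)).
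\]
By \eqref{as2}, $\Phi'(n)=o(n^{-2/d})$ and $\Phi(n)=o(n^{1-2/d})$ at infinity. Hence, for some $c\in(0,1]$ independent of $a$,
\begin{equation}\label{b}
b\ge ca\ \text{ on }[0,\infty),\qquad b\le a/c\ \text{ on }[0,1/a],\qquad \lim_{\varphi\to\infty}b(\varphi)\varphi^{-\frac2{d-2}}=\infty .
\end{equation}
Let $V_j$ be the Newton potential of the charge $q_j$, spread by a radial mollifier over the {\em core} $B(x_j,\rho|x_j|)$. The small number $\rho=\rho(a)\le a$ is chosen below. Let $\chi_j$ be a standard cut-off, equal to $1$ on $B(x_j,c_S|x_j|)$ and supported in the double ball. We define $n^0$ by
\[
\varphi(0)=\sum_j\chi_jV_j .
\]
The supports are disjoint, so $0\le\varphi(0)\le C\rho^{2-d}$ and $n^0$ is bounded. In this section, $C$ depends only on $d$, $P$ and $c_S$. Each dyadic shell contains at most $C$ points of $S$.

\step{First step. Barriers.}
The construction is invariant under parabolic scaling, and we take the value of $|x|$ in \eqref{src} as the unit of length. For $T\in[a,1/a]$, let
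\[
R=8\sqrt{T/a},\qquad W=\sum_{a\le|x_j|\le R}V_j,\qquad W'=\sum_{|x_j|<a}V_j .
\]
Let $\chi$ be a cut-off equal to $1$ on $B_2$ and supported in $B_3$. The function
\[
\varphi^+=\chi(x/R)(W+W')+\sum_{|x_j|>R}\chi_jV_j+C_0\,t/T
\]
lies above $\varphi$ initially, and $\Delta\varphi^+\le C/R^2\le Ca/T$. By \eqref{b}, it is a supersolution for a large constant $C_0$.

For the lower bound, we use on $[0,T]\times B_{2R}$ the function
\[
\varphi^-=(1-e(t))W+C_1\log\frac{\varrho}{20R^2},\qquad \varrho=|x|^2+a^2+\frac{ct}a,\qquad e(t)=2C_1a\log\Big(1+\frac{ct}{a^3}\Big).
\]
Here $\varrho\le6R^2$ and $e\le Ca\log\frac1a$. Summing over dyadic shells, we find $W-\varphi(0)\le C+C\log_+\frac R{\max(|x|,a)}$, and $W\le C$ on $\p B_{2R}$. For a large constant $C_1$, we thus have $\varphi^-\le\varphi$ on the parabolic boundary. Moreover $\varphi^-\le W$ and
\[
\p_t\varphi^-=-e'W+\frac{C_1c}{a\varrho},\qquad e'=\frac{2C_1c}{a^2+ct/a}\ge\frac{2C_1c}\varrho,\qquad \Delta\varphi^-\ge(1-e)\Delta W+\frac{2C_1}\varrho .
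\]
Since $\varphi\ge0$, it is enough to check $b(\varphi^-)\p_t\varphi^-\le\Delta\varphi^-$ where $\varphi^->0$. For $\rho$ small, $W>1/a$ in the cores with $a\le|x_j|\le R$, and outside them $\Delta W=0$. Where $W\le1/a$, \eqref{b} gives $b\,\p_t\varphi^-\le C_1/\varrho$, as required. Where $W>1/a$, we have $\p_t\varphi^-\le-e'W/2$, which is enough outside the cores. In the cores, for $\rho$ small,
\[
\varphi^-\ge W/2\ge\rho^{2-d}/C,\qquad -\Delta W\le Ca^{-2}\rho^{-d},\qquad e'\ge a^2/C .
\]
The last property in \eqref{b} shows that $\rho^d\,b(\varphi^-)W\to\infty$ there as $\rho\to0$. This fixes $\rho(a)$. The comparison principle now gives $\varphi^-\le\varphi\le\varphi^+$.

On the set $\{\delta\le|x|\le R/2,\ \dist(x,S)\ge\delta|x|\}$, we have $W\le C_\delta\log\frac1a$ and $W'\le C_\delta a$. Therefore, on this set,
\begin{equation}\label{osc}
|\varphi-W|\le C+C_\delta\,a\log^2a\qquad\text{for } T/2\le t\le T.
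\end{equation}
The choice $T=a$ also gives $0\le\varphi\le C_\delta$ there for $t\le a$.

\step{Second step. The limit $a\to0$.}
In the time variable $\theta=t/a$, and away from the cores, $\psi=\varphi-W$ solves $\p_\theta\psi=\Phi'(\bar n)\Delta\psi$, where $\bar n=\Phi^{-1}(a\psi+aW)\to1$. When $t\ge a$, we use \eqref{osc} with $T=t$ and the interior estimates. When $t\le a$, we use the estimates up to the initial time, the data being locally smooth with uniform bounds. In both cases, all derivatives of $\varphi$ of positive order are bounded. This is the first bound in \eqref{src}. It also shows that $\bar n\to1$ with all its derivatives in $(\theta,x)$, locally away from $S\cup\{0\}$.

For the second bound, take any sequence with $a\to0$ and $T=t\ge\sqrt a$, so that $T/a\to\infty$ and $R\to\infty$. Along a subsequence, the sets $S\cup\{0\}$ converge to a closed countable set $S_\infty$. After a shift in time, $\psi$ converges to a solution of the heat equation in $(-\infty,0]\times(\R^d\setminus S_\infty)$. By \eqref{osc}, this limit is globally bounded. The set $S_\infty$ is polar, hence removable, and the limit is constant by Liouville's theorem. Since $\nabla W+E\to0$ locally in $C^2$, \eqref{src} follows. \qed

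\medskip
The same data have a second property: the droplets do not screen small perturbations. Let $g_\theta$ be the heat kernel of $\R^d$. Let $K$ be the kernel of Theorem~\ref{th:est} for these data, the law $P/a$ and sources $0\le f,\tilde f\le1$. We compare it with $K_0=-a^{-1}\nabla g_{(t-s)/a}(x-y)$.

\begin{lemma}\label{lem:K}
Let $\delta,\e>0$. For $a$ small enough, there is $r_a>0$ such that, if $r\le r_a$, $|y|\le4r$, $\dist(y,S)\ge\delta|y|$ and $0<s\le|y|^2$, then
\[
\int_s^{20r^2}\sup_{x\in X}|\nabla_y(K-K_0)(t,x;s,y)|\,dt\le\e\,r^{-d}\Big(\frac r{|y|}\Big)^{3/2},
\]
where $X=\{r\le|x|\le2r,\ \dist(x,S\cup\{y\})\ge\delta r\}$. The thresholds do not depend on $f,\tilde f$, and depend on the charges only through $c_S$.
\end{lemma}

\begin{proof}
We keep the notation $\alpha,\gamma$ for the averages of $\Phi',P'$. Now $\p_tG=a^{-1}\Delta(\alpha G)$ and $K=-a^{-1}\nabla_x(\gamma G)$. The function $U=a^{-1}\int_s^1e^{s-t}\alpha G\,dt$ satisfies $-\Delta U+caU\le\delta_y$, because $\alpha\le1/c$. Hence $U\le\Gamma(x-y)+C_a$.

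We take $r$ as the unit of length, and use the time $\theta=(t-s)/a\in(0,\Theta)$, where $\Theta\ge4/a$. We choose $r_a$ so small that all terms of the form $C_ar^{1/2}$ vanish as $a\to0$. Then
\begin{equation}\label{newton}
\int_0^\Theta\alpha G\,d\theta\le(1+o(1))\Gamma(x-y)+o(1).
\end{equation}
By the second step and the bounds on $n-\bar n$ in Section~\ref{s1}, $\alpha-1$, $\gamma-1$ and their gradients tend to $0$ in H\"older norm, locally away from $S\cup\{0\}$. The same is true near $(s,y)$ at the scale $|y|$. We extend $G$ by $0$ for $\theta<0$.

Let $X'$ be the $\delta/2$-neighbourhood of $X$, and let $|\zeta|\le1$ be supported in $(0,\Theta)\times X'$. As a function of the pole $(s,y)$, $I=\iint\zeta G\,dxd\theta$ solves the backward equation in a cylinder of radius $\delta|y|/20$. It is bounded there by $C_\delta$, thanks to \eqref{newton}. Thus $|\nabla_yI|\le C_\delta/|y|$, which means that $\|\nabla_yG\|_{L^1((0,\Theta)\times X')}\le C_\delta/|y|$. We apply the interior estimate for the forward equation on each unit interval in $\theta$, and sum. The integral in the lemma is therefore at most $C_\delta/|y|$. This proves the result when $|y|\le(\e/C_\delta)^2$.

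When $|y|$ is bounded below, take a sequence $a\to0$ as before. Any weak limit of $G$ is a nonnegative solution of the heat equation outside $S_\infty$, with initial value $\delta_y$. Since $S_\infty$ is polar, it is at least $g_\theta(x-y)$. But $\int_0^\infty g_\theta\,d\theta=\Gamma$. Hence \eqref{newton} forces equality and leaves no mass at large times, so that $G-g\to0$ in $L^1((0,\Theta)\times X')$. This holds for all poles in the cylinder, where the functions $\nabla_yI$ are equicontinuous. Consequently $\nabla_y(G-g)\to0$ in the same space. This difference solves the forward equation with the source $\Delta((\alpha-1)\nabla_yg)$, and the interior estimate concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{s3}

A dilation of $x$ multiplies $P$ by a constant. We may thus assume $P'(1)=1$ and replace $P$ by $P/a$, with $a$ as small as we wish, on a torus of side at least $1$.

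We choose four parameters, in the order $\lambda$, $A$, $a$, $N_0$. Constants $c,C$ depend only on $d$. Constants $C_\lambda,C_A,C_a$ may also depend on $P$ and on the choices made up to the one in the index. We write $o(1)$ for a quantity which is made small, uniformly in the index $k$ below, by taking $A$ large, then $a$ small, then $N_0$ large. A constant $c_0\in(0,1)$, depending only on $d$, appears in \eqref{kick}, and we set $\e_0=c_0^2/1000$.

\step{First step. A harmonic horseshoe.}
Let $B$ be the open unit ball of $\R^{d-2}$.

\begin{lemma}\label{lem:H}
There are $\lambda\ge\max(e^{10d},4/\e_0)$, a compact interval $I$, two disjoint compact intervals $I_\pm$ in its interior, and a smooth function $H(\tau,Y)$ with the following properties. It is $1$-periodic in $\tau$, vanishes for $\tau$ near the integers, and is a harmonic polynomial of degree at most $4$ in $Y\in\R^{d-1}$. The period map $\Pi$ of $dY/d\tau=\nabla H$ is defined near $Q_\pm=I_\pm\times\bar B$, and
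\begin{itemize}
\item[(i)] $\Pi(Q_\pm)\subset\R\times B$, and the two end faces of $Q_\pm$ are sent strictly to opposite sides of $I\times\R^{d-2}$;
\item[(ii)] $|D\Pi-\lambda\,e_1\otimes e_1|<\e_0\lambda$ on $Q_\pm$.
\end{itemize}
\end{lemma}

\begin{proof}
By running them one after the other, we may compose gradient flows of harmonic polynomials. Quadratic polynomials give the positive symmetric matrices of determinant $1$, which generate $SL_{d-1}(\R)$. The flow of $\nabla(Y_1^3Y_2-Y_1Y_2^3)$ during a short time $\sigma$ is odd. It sends $ue_1$ to $\xi(u)=ue_1+\sigma u^3e_2+O(\sigma^2)$, in $C^1([-2,2])$. The vectors $\xi(1)$ and $\xi'(1)$ are independent. We compose with an element of $SL_{d-1}(\R)$ whose first row takes the values $0$ and $1$ on them. This gives an odd map $\Psi$ with $\Psi_1(\pm e_1)=0$ and $\p_1\Psi_1(\pm e_1)=1$.

Fix a small $\rho_0$ such that $|\p_1\Psi_1-1|<\e_0/2$ within distance $2\rho_0$ of $\pm e_1$. Let $\mathsf M$ be the diagonal matrix with first entry $\lambda^{1/2}$ and other entries $\lambda^{-1/(2d-4)}$. We take
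\[
\Pi=\mathsf M\circ\Psi\circ\mathsf M,\qquad I=\lambda^{-1/2}[-2,2],\qquad I_\pm=\lambda^{-1/2}[\pm1-\rho_0,\pm1+\rho_0].
\]
The first entry of $D\Pi$ is $\lambda\,\p_1\Psi_1$ and the others are $O(\lambda^{1/2})$. On the end faces, $\Pi_1$ is close to $\pm\rho_0\lambda^{1/2}$. The other components of $\Pi$ tend to $0$ as $\lambda\to\infty$. Hence (i) and (ii) hold for $\lambda$ large.
\end{proof}

We set $Q=I\times\bar B$. We fix small neighbourhoods $U_\pm$ of $Q_\pm$, with disjoint closures, on which (ii) holds. We fix $r_0$ such that the orbits issued from $U_\pm$ stay in $|Y|<r_0/2$ during one period.

There is a smooth density $\varpi(\tau,Y)\ge0$ on the sphere $|Y|=2r_0$, periodic in $\tau$ and vanishing near the integers, whose Newton field in $\R^{d-1}$ equals $\nabla H$ inside the sphere. Indeed, a nonconstant spherical harmonic creates a nonzero multiple of the gradient of the corresponding polynomial. A constant density creates no field inside, and can be added to ensure the sign.

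\step{Second step. The sources.}
We write $x=(x',z)\in\R^{d-1}\times\R$. With $\Lambda=\log\lambda$ and $\nu=(2\Lambda+\frac15)^{-1}$, let
\begin{gather*}
\ell=A^{-2},\qquad\beta=A^{-5/4},\qquad N_k=\lfloor N_0(1-\nu)^{-k}\rfloor,\qquad \kappa_k=\lambda^{-N_k}e^{-N_k/10},\\
z_0=e^{-N_0/A},\qquad z_{k+1}=\tfrac1{16}z_ke^{-N_k/A},\qquad T_k=z_k^2 .
\end{gather*}
For $N_0$ large and $k\ge1$, we have
\begin{equation}\label{scales}
C_\lambda^{-1}\le\frac{\kappa_{k-1}}{\kappa_k}e^{-N_k/2}\le C_\lambda,\qquad e^{-C_\lambda N_k/A}\le z_{k+2}\le z_{k-1}\le e^{-N_k/(2A)} .
\end{equation}
In particular, factors such as $C_aN_kz_{k+2}^{-d-1}$ are $e^{o(1)N_k}$. We use this repeatedly. For $k\ge1$, the $k$-th tube and its coordinates are
\[
\cT_k=\{16z_{k+1}\le z\le z_k,\ |Y|\le r_0\},\qquad Y=\frac{x'-\beta ze_1}{\ell z},\qquad \tau=A\log\frac z{16z_{k+1}}\in[0,N_k].
\]
The tubes are tilted by the angle $\beta\gg\ell$, so that a cell which leaves one of them misses the following ones. Outside the tubes, the cells travel in
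\[
\cF=\{z>0,\ |x'|\le\beta z/2\}\cup\bigcup_{k\ge1}\{z_k\le z\le16z_k,\ |x'|\le3\beta z\}.
\]

Let $\mu_0=c|z|^{d-3}dz$ on the negative $z$-axis. Its Newton field is axisymmetric and homogeneous of degree $-1$. We choose $c$ so that it equals $e_d/z$ on the positive axis. Since it is divergence free, its gradient there is $J/z^2$, with $J={\rm diag}(\frac1{d-1},\dots,\frac1{d-1},-1)$. On the walls $|Y|=2r_0$ around the tubes, we put the measure
\[
\mu_1=\frac{\ell A}z\,(\ell z)^{d-2}\,\varpi(\tau,Y)\,dS(Y)\,dz .
\]
We claim that the field $E=(E',E_d)$ of $\mu=\mu_0+\mu_1$ satisfies $|zE_d-1|\le C_\lambda/A$ in $\cF$ and in the tubes, and that
\begin{align}
zE'&=\frac{x'}{(d-1)z}+o(1)\beta,& z^2\nabla E&=J+o(1)&&\text{in }\cF,\label{free}\\
zE'&=\ell A\,(\nabla H+o(1)),& z^2\nabla E&=A\,(\nabla^2H\oplus0+o(1))&&\text{in }\cT_k.\label{tube}
\end{align}
Indeed, the mass of $\mu_1$ per unit height is at most $C_\lambda A\ell^{d-1}z^{d-3}$. Hence the part of $\mu_1$ at distance at least $r\in[\ell z,z]$ from $x$ contributes to $\nabla^iE(x)$ at most
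\begin{equation}\label{tail}
C_\lambda\frac{\ell A}z\Big(\frac{\ell z}r\Big)^{d-2}r^{-i},\qquad i=0,1 .
\end{equation}
In $\cF$ we may take $r=\beta z/4$, because $\varpi$ vanishes near the ends of the tubes and $\beta\ll1/A$. As $A\ell^2/\beta^2=A^{-1/2}$, this gives \eqref{free}. Around a point of a tube, we dilate by $1/(\ell z)$. Since $\beta\to0$ and $\ell A\to0$, the wall converges to a straight cylinder with $\tau$ frozen, whose field is $(\nabla H,0)$. The tails are controlled by \eqref{tail}, and the contribution of $\mu_0$ is negligible because $\beta\ll\ell A$. This gives \eqref{tube}. The bound on $E_d$ follows from \eqref{tail} and $\ell A=1/A$.

We now discretize $\mu$. Let $S$ be a maximal subset of ${\rm supp}\,\mu\cap B_{1/10}\setminus\{0\}$ such that $|x_i-x_j|\ge\delta'\max(|x_i|,|x_j|)$. We move each element of mass in $B_{1/10}$ to a point $x_j$ within distance $2\delta'|x_j|$, and we add $\delta'^{\,d+1}|x_j|^{d-2}$ to each charge. In $\cF$ and in the tubes, this changes $z^{1+i}\nabla^iE$ by at most $C_A(\delta'+z)$. We fix $\delta'$ small, depending on $A$. Then the claim remains true for $z\le2z_0$, and \eqref{charges} holds with $c_S$ independent of $N_0$. We take for $n^0$ the data of Theorem~\ref{th:src}.

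Let $v,\tilde v$ correspond to any sources $0\le f,\tilde f\le1$. By \eqref{src} and \eqref{est1}, for $z\le 2z_0$ and $\sqrt a|x|^2\le t\le|x|^2$, they satisfy the above estimates on $E$, and $\nabla\bar v$ satisfies those on $\nabla E$. The times $t\le\sqrt a|x|^2$ only cause relative errors $C_A\sqrt a$ along trajectories, which we include in the other errors. In these regions $v$ and $\tilde v$ are log-Lipschitz down to $t=0$, so that trajectories are unique.

Let $\omega,\tilde\omega$ be trajectories of $v,\tilde v$. We denote by $z$ the height of $\omega$, and set
\[
\xi=\tilde\omega-\omega,\qquad F(t)=(\tilde v-v)(t,\omega(t)).
\]
Assume $\omega\in\cF\cup\cT_k$, $t\le|\omega|^2$, $z_{k+1}\le z\le2z_{k-1}$ and $|\xi|\le e^{-N_k/200}$. Since $L(r)\le C_\lambda N_k(r+\kappa_k)$, we deduce from \eqref{src}, \eqref{est1} and \eqref{scales} that
\begin{equation}\label{lin}
|\dot\xi-\nabla\bar v(t,\omega)\xi-F|\le C_A\frac{|\xi|^2}{z^3}+C_aL(|\xi|)\le o(1)\frac{|\xi|+\kappa_k}{z^2}.
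\end{equation}
All the bounds obtained below keep $\xi$ strictly in this range, so \eqref{lin} applies by continuity.

\step{Third step. Many trajectories cross each tube.}
Fix $k\ge1$ and write $N=N_k$, $\kappa=\kappa_k$, $T=T_{k+1}$. We consider the trajectories of $v$ which, at time $t_0=96T$, lie in the box
\[
\mathcal B=\{16z_{k+1}\le z\le16(1+\ell)z_{k+1},\ Y\in Q\}.
\]
In the tube, $\dot\tau=(1+o(1))A/z^2$ and $dY/d\tau=\nabla H+o(1)$. For $i\ge1$, let $t_i$ be the time when $\tau=i$. We call a trajectory {\em admissible} if $Y(t_i)\in U_+\cup U_-$ for $0\le i<N$. The sequence of signs is its itinerary. Along an admissible trajectory, \eqref{tube}, \eqref{lin} and Lemma~\ref{lem:H}(ii) give
\begin{equation}\label{period}
\begin{aligned}
|\xi(t_{i+1})-\lambda\xi_1(t_i)e_1|&\le2\e_0\lambda|\xi(t_i)|+C_\lambda\int_{t_i}^{t_{i+1}}|F|\,dt+o(1)\kappa,\\
\sup_{[t_i,t_{i+1}]}|\xi|&\le C_\lambda|\xi(t_i)|+C_\lambda\int_{t_i}^{t_{i+1}}|F|\,dt+o(1)\kappa .
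\end{aligned}
\end{equation}

Consider a segment which crosses $\mathcal B$ in the direction $e_1$. Suppose that, on a subinterval, $Y(t_i)$ describes a curve in $Q$ joining its end faces. For either sign, a piece of this curve crosses $Q_\pm$. By Lemma~\ref{lem:H}(i), on a smaller subinterval $Y(t_{i+1})$ again joins the end faces of $Q$ within $Q$. Thus each of the $2^N$ itineraries is followed by a point of the segment, with $Y(t_i)\in Q_\pm$.

We apply \eqref{period} to two trajectories of the same field, so that $F=0$. An initial distance $\lambda^{-N}e^{-0.02N}$ remains below $C_\lambda e^{-0.01N}\ll\ell z$. The points at that distance are therefore admissible, with the same itinerary. By Fubini's theorem, and since $\log2>0.69$, the admissible points of $\mathcal B$ have volume at least
\begin{equation}\label{vol}
C_A^{-1}z_{k+1}^{d-1}\,2^N\lambda^{-N}e^{-0.02N}\ge\lambda^{-N}e^{0.66N}.
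\end{equation}

We extend admissible trajectories to $[0,T_0]$. We have $|\frac d{dt}z^2-2|\le C_\lambda/A$ and, in $\cF$,
\[
\frac{d(x'/z)}{d\log z}=-\frac{d-2}{d-1}\,\frac{x'}z+o(1)\beta .
\]
Backward in time, the trajectory starts at a height close to $8z_{k+1}$, and $|x'|/z\le(2+o(1))\beta$ on $[0,t_0]$. Forward in time, $|x'|/z\le\beta/3$ once $z\ge16z_k$. Hence it satisfies, with some margin,
\begin{equation}\label{path}
\begin{gathered}
\omega(t)\in\cF\cup\cT_k,\qquad |x'|\le\beta z/2\ \text{ when } z>16z_k,\\
|z(t)^2-64T_{k+1}-2t|\le A^{-3/4}(T_{k+1}+t).
\end{gathered}
\end{equation}

Finally, $\p_tn+\dv(nv)=(f/n)\,n$ with $0\le f/n\le1$. For a log-Lipschitz field, measure solutions of the continuity equation are transported by the flow \cite{AmB}. The flow thus sends $n(s)\,dx$ to a measure between $e^{-1}n(t)\,dx$ and $e\,n(t)\,dx$. In particular, it changes volumes by a factor at most $C_a$.

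\step{Fourth step. A convex set.}
Let $\epsilon=A^{-1/2}$ and $\Xi_k(t)=\kappa_k(1+t/T_{k+1})^{A\Lambda/2}$. We denote by $\cP_k$ the set of pairs of curves $(\omega,\tilde\omega)$ on $[0,T_0]$ with the following properties. They start at the same point, their speeds are at most $C_a/\sqrt t$, and both satisfy \eqref{path}. Moreover $\xi=\tilde\omega-\omega$ and $h=(-1)^k\xi_1(T_k)$ satisfy
\begin{equation}\label{P2}
e^{-0.12N_k}\le h\le e^{-0.08N_k},\qquad |\xi(t)|\le\min\big(e^{0.03N_k}\Xi_k(t),\,C^*_\lambda h\big)\quad\text{for }t\le T_k,
\end{equation}
\begin{equation}\label{P3}
\left\{\begin{array}{ll}
|\xi(t)|\le\epsilon h&\text{for } t\le(\frac12-\epsilon)T_k,\\[2pt]
(-1)^k\xi_1(t)\ge h/2&\text{for }(\frac12+\epsilon)T_k\le t\le100\,T_k,\\[2pt]
|\xi(t)|\le10\,h\,t/T_k&\text{for }(\frac12+\epsilon)T_k\le t\le T_{k-1}.
\end{array}\right.
\end{equation}
Here $C_\lambda^*$ is ten times the constant $C_\lambda\ge1$ in \eqref{period}, and the speed constant exceeds that of \eqref{est1} by $1$. The set $\cP_k$ is compact for uniform convergence.

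Let $\cK$ be the set of sequences $\eta=(\eta_k)_{k\ge1}$ of nonnegative measures on $\cP_k$ such that
\[
\int h\,d\eta_k=D_k:=\kappa_{k-1}z_k^{d-2},\qquad \rho_k(t),\ \tilde\rho_k(t)\le e^{-N_k/10}\,dx\quad\text{for all }t,
\]
where $\rho_k(t)$ and $\tilde\rho_k(t)$ are the images of $\eta_k$ by $\omega(t)$ and $\tilde\omega(t)$. The measure $\eta_k$ describes the $k$-th group of cells in both solutions, and $D_k$ is its dipole moment. By \eqref{P2} and \eqref{scales}, its mass satisfies
\begin{equation}\label{mass}
m_k\le\kappa_{k-1}e^{0.12N_k}\le\lambda^{-N_k}e^{0.53N_k}.
\end{equation}
The set $\cK$ is convex, and compact for the product of the weak topologies.

It is also nonempty. Take the admissible trajectories $\omega$ of $\bar v$, uniformly distributed at time $t_0$. Set $\xi=(-1)^ke^{-N_k/10}\chi(t)e_1$, where $\chi$ increases linearly from $0$ to $1$ on $[(\frac12-\epsilon)T_k,(\frac12+\epsilon)T_k]$. The bound on the densities follows from \eqref{vol} and \eqref{mass}.

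To $\eta\in\cK$ we associate the sources $f=e^t\sum_k\rho_k\le1$ and $\tilde f=e^t\sum_k\tilde\rho_k\le1$, and their velocities $v,\tilde v$.

\begin{proposition}\label{prop}
For each $\eta\in\cK$, there is $\eta'\in\cK$ concentrated on pairs in which $\omega$ is a trajectory of $v$ and $\tilde\omega$ is a trajectory of $\tilde v$.
\end{proposition}

We prove it in the next two steps. We keep the notation $N,\kappa,T$ of the third step. We fix an admissible trajectory $\omega$ of $v$, and let $\tilde\omega$ be the trajectory of $\tilde v$ issued from $\omega(0)$.

\step{Fifth step. The force on the $k$-th group.}
We have $F=\sum_jF^j$ with $F^j=K[e^s(\tilde\rho_j-\rho_j)](t,\omega(t))$. In this step, $t\le t_N\le T_k$.

Let $y$ be the position, at a time $s\le t$, of a curve of $\cP_j$ with $j\ge k+1$. Then
\begin{equation}\label{sep}
|\omega(t)-y|\ge\beta z/4,\qquad\text{and}\qquad|\omega(t)-y|\ge\sqrt T/2\quad\text{if }t\le10^3T .
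\end{equation}
For $t\le10^3T$, this follows from the heights in \eqref{path}. For $t>10^3T$, $\omega(t)$ is in the tube with $z>40z_{k+1}$, whereas $y_d\le16z_{k+1}$ or $|y'|\le\beta y_d/2$.

We first show that only the group $k+1$ matters:
\begin{equation}\label{others}
\sum_{j\ne k+1}|F^j(t)|\le e^{-N/20}\,\Xi_k(t).
\end{equation}
For $j=k$, \eqref{c3} and \eqref{P2} give $|F^k|\le C_aNe^{-0.07N}\Xi_k(t)$. The groups $j\ge k+2$ have total mass at most $\kappa e^{-N/4}$, by \eqref{mass} and \eqref{scales}. For them we use \eqref{sep} and \eqref{c2} with $i=0$. A group $j\le k-1$ stays at distance at least $z_{j+1}$ from $\omega(t)$, and we use \eqref{c2} with $i=A\Lambda$. Since $m_{k-1}\le e^{-N}$ and $(T_k/T_{k-1})^{A\Lambda}\le e^{-N}$, these groups contribute at most $C_ae^{-N}z_k^{-d-1}(t/T_k)^{A\Lambda}$. As $\Xi_k(t)\ge e^{-N/10}(t/T_k)^{A\Lambda/2}$, \eqref{others} follows.

Next we write $F^{k+1}=F^\circ+F^{\rm err}$, where $F^\circ$ is computed with $K_0$ in place of $K$. Let $(\omega^\circ,\omega^\circ+\xi^\circ)$ denote the pairs of $\cP_{k+1}$, and $y=\omega^\circ(s)+u\,\xi^\circ(s)$. Then
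\[
F^\circ(t)=\int d\eta_{k+1}\int_0^t\!\!\int_0^1e^s\,\nabla^2g_{(t-s)/a}\big(\omega(t)-y\big)\,\xi^\circ(s)\,du\,\frac{ds}a .
\]
By \eqref{P2} and \eqref{P3}, $\int|\xi^\circ(s)|\,d\eta_{k+1}\le C_\lambda\kappa T^{d/2-1}(1+s/T)$. Also $|\xi^\circ|\le e^{-N/20}$. Hence $y$ satisfies \eqref{sep}, $|y|^2\ge s$, and the other assumptions of Lemma~\ref{lem:K}, with a number $\delta$ depending on $A$. The times when $r\le|\omega(t)|\le2r$, with $r\ge\sqrt T$, therefore contribute to $\int|F^{\rm err}|\,dt$ at most
\[
o(1)\,\kappa T^{d/2-1}\frac{r^2}T\,r^{-d}\int_0^{4r^2}\Big(\frac r{\sqrt s}\Big)^{3/2}ds\le o(1)\,\kappa\,\frac{r^2}T .
\]
Summing over dyadic values of $r$, we obtain
\begin{equation}\label{err}
\int_0^t|F^{\rm err}|\le o(1)\,\kappa\,(1+t/T).
\end{equation}

For the main term, we use
\[
\nabla^2g_\theta(X)=g_\theta(X)\Big(\frac{X\otimes X}{4\theta^2}-\frac{\rm Id}{2\theta}\Big),\qquad|\nabla^2g_\theta(X)|\le C(|X|^2+\theta)^{-\frac{d+2}2}.
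\]
We integrate in $\theta=(t-s)/a$, and deduce from \eqref{sep} and \eqref{P3} that
\begin{equation}\label{main1}
|F^\circ(t)|\le\frac\kappa T\times\begin{cases}C\epsilon&\text{for }t\le(\frac12-\epsilon)T,\\ C_\lambda&\text{for }t\le10^3T,\\ C_\lambda\beta^{-d}&\text{for }t\le t_N.\end{cases}
\end{equation}
Now let $(\frac12+2\epsilon)T\le t\le t_0$. The times $s\le(\frac12+\epsilon)T$ correspond to $\theta\ge\epsilon T/a$, and contribute $o(1)\kappa/T$. For the other times, $X=\omega(t)-y$ satisfies $\sqrt T/2\le|X|\le20\sqrt T$ and $|X_1|\le C\beta\sqrt T$. Moreover $(-1)^{k+1}\xi_1^\circ\ge h/2$ and $|\xi^\circ|\le10^3h$. In the first component, the term $-{\rm Id}/2\theta$ thus has a sign and dominates the other one. With $c_1>0$ depending only on $d$, we obtain
\begin{equation}\label{main2}
(-1)^kF_1^\circ(t)\ge c_1\frac\kappa T,\qquad|F^\circ(t)|\le\frac\kappa{c_1T}\qquad\text{for }(\tfrac12+2\epsilon)T\le t\le t_0 .
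\end{equation}

\step{Sixth step. Amplification.}
On $[0,t_0]$, we have $\xi(0)=0$, and $\xi$ solves $\dot\xi=z^{-2}J\xi+F$ up to the errors in \eqref{free} and \eqref{lin}. The propagator of $z^{-2}J$ is diagonal, with entries in $[\frac13,3]$. Therefore \eqref{others}--\eqref{main2} give a constant $c_0$, depending only on $d$, such that
\begin{equation}\label{kick}
(-1)^k\xi_1(t_0)\ge c_0\kappa,\qquad\sup_{[0,t_0]}|\xi|\le\kappa/c_0 .
\end{equation}

In the tube, on $[t_i,t_{i+1}]$, the time $t$ is comparable to $Te^{2i/A}$. The length of this interval is at most $CTe^{2i/A}/A$, and $\Xi_k(t)$ is within a factor $C_A$ of $\kappa\lambda^i$. The last case in \eqref{main1} is needed only when $i\ge A/2$, and then $\beta^{-d}\le2^i$. Hence
\[
\int_{t_i}^{t_{i+1}}|F|\,dt\le o(1)\,\kappa\,(\lambda e^{-0.01})^i,\qquad 0\le i<N.
\]
We recall that $\e_0=c_0^2/1000$. Starting from \eqref{kick}, \eqref{period} gives by induction
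\[
\lambda e^{-0.01}\le\frac{\xi_1(t_{i+1})}{\xi_1(t_i)}\le\lambda e^{0.01},\qquad|\xi(t_{i+1})|\le1.01\,|\xi_1(t_{i+1})| .
\]
At the exit time, which satisfies $|t_N/T_k-\frac12|\le C_\lambda/A$, we thus have
\[
c_0e^{-0.11N}\le(-1)^k\xi_1(t_N)\le c_0^{-1}e^{-0.09N}.
\]

On $[t_N,T_{k-1}]$, we have $|F|\le e^{-N}$. Indeed, the groups $j\ge k-2$ have total mass at most $e^{-2dN}$ and we use \eqref{c1}. For $j\le k-3$, we use \eqref{c2} with $r=z_{j+1}$ and $i=A\Lambda$. So $\dot\xi=z^{-2}(J+o(1))\xi$, up to a negligible forcing. On $[t_N,100\,T_k]$, $\xi_1$ is multiplied by $(z/z_k)^{1/(d-1)}+o(1)$. In particular $h/|\xi_1(t_N)|\in[1,1.2]$. Up to time $T_{k-1}$, $|\xi|$ grows at most like $t^{0.6}$. This proves the last two lines of \eqref{P3}, and \eqref{P2} follows from the bounds above and \eqref{period}. The first line of \eqref{P3} holds because at least $c\sqrt A$ periods remain after the time $(\frac12-\epsilon)T_k$.

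The curve $\tilde\omega$ satisfies \eqref{path} until $T_{k-1}$, because $|\xi|\le e^{-N/20}$. Afterwards it satisfies \eqref{path} by the argument of the third step. Hence $(\omega,\tilde\omega)\in\cP_k$.

We define $\eta'_k$ by distributing $\omega(t_0)$ uniformly over the admissible points, with the normalization $\int h\,d\eta'_k=D_k$. Its mass satisfies \eqref{mass}. By \eqref{vol}, the density at time $t_0$ is at most $e^{-0.13N}$. Since the two flows change volumes by a factor at most $C_a$, all the densities are at most $e^{-N/10}$. This proves Proposition~\ref{prop}.

\step{Seventh step. The two solutions.}
We use the Kakutani--Fan--Glicksberg theorem \cite{Gl}: a map from a nonempty compact convex subset of a locally convex space to its nonempty convex subsets has a fixed point if its graph is closed. To $\eta$, we associate the convex set of all $\eta'$ as in Proposition~\ref{prop}.

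As in \cite{GPS}, we pass to the limit with weak convergence of the densities and strong convergence of the pressure gradient. If a sequence converges in $\cK$, the sources converge weakly-$*$. By the estimates of Section~\ref{s1} and uniqueness for \eqref{eqn}, the velocities converge locally uniformly for $t>0$, and they are bounded by $C_a/\sqrt t$. The condition
\[
\int\sup_t\Big|\omega(t)-\omega(0)-\int_0^tv(s,\omega(s))\,ds\Big|\,d\eta_k'=0,
\]
and the same condition for $\tilde\omega$, are thus preserved in the limit. The graph is closed, and there is a fixed point $\eta$.

For this $\eta$, the function $n_1=f$ solves $\p_tn_1+\dv(n_1v)=n_1$. By \eqref{eqn}, $n_2=n-n_1\ge0$ solves the second equation of \eqref{sys}. In the same way, $(\tilde f,\tilde n-\tilde f)$ is a weak solution. The initial data agree because $\omega(0)=\tilde\omega(0)$. If we had $v=\tilde v$ on some interval $(0,t)$, the two curves of $\eta_k$-almost every pair would coincide on $[0,t]$. This contradicts $h>0$ as soon as $T_k<t$. \qed

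\section{Conclusion and perspectives}\label{s4}

A common velocity and a uniformly parabolic equation for the total density do not make the two species system well posed. The two solutions of Theorem~\ref{th:main} have the same regularity, and in each of them the cells follow the trajectories of the velocity. Asking for Lagrangian solutions therefore does not restore uniqueness.

Assumption \eqref{as2} on $P$ is what keeps the droplets alive for a long time. We do not know whether uniqueness holds, with bounded data, for $P=n^\gamma$ or for $(d-2)/d\le m<1$. In the Appendix we use a lower bound on the whole Hessian of the pressure, whereas the Aronson--B\'enilan estimate only controls its trace. Dimension two is also open, since a steady planar flow has no horseshoe.

\appendix
\section{Uniqueness for the logarithmic pressure}

We combine Theorem~\ref{th:est} with Hamilton's matrix inequality \cite{Ham} and an Osgood argument of the type used by Yudovich \cite{Y}.

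\begin{theorem}\label{th:log}
Let $P=\log n$ and $d\ge1$. For bounded data $n_1^0,n_2^0\ge0$ with $\inf(n_1^0+n_2^0)>0$, the system \eqref{sys} has at most one weak solution.
\end{theorem}

\begin{proof}
We may assume $n^0\ge1$ and $t\le1$. Given two solutions, we apply Theorem~\ref{th:est} with $f=n_1$ and $\tilde f=\tilde n_1$. A nonnegative solution of a continuity equation with $\iint|v|^2\rho<\infty$ is a superposition of trajectories \cite[Theorem~8.2.1]{AGS}. This applies to $e^{-t}n_1$ and $e^{-t}\tilde n_1$. We couple the two families through their starting points, lift them to $\R^d$, and set $\xi=\tilde\omega-\omega$. Let $h(t)$ be the essential supremum, over the pairs, of $\sup_{s\le t}|\xi(s)|/\sqrt s$. It is finite by \eqref{est1}.

Here $\bar n$ solves the heat equation. The function $e^{|x|^2/4t}\bar n$ is log-convex in $x$, as a superposition of exponentials, and therefore $\nabla\bar v\le{\rm Id}/(2t)$. With \eqref{est1} and \eqref{c3}, we obtain
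\[
\frac d{dt}\frac{|\xi|}{\sqrt t}\le\frac{C}{\sqrt t}\,L\big(\sqrt t\,h(t)\big)\le C(1+|\log t|)\,L(h(t)).
\]
If the starting point $x$ is a Lebesgue point of $n^0$, then $\sqrt t\,\bar v\to0$ uniformly on $B(x,C\sqrt t)$ as $t\to0$. Both trajectories stay in this ball, so $\xi(t)=o(\sqrt t)$. This holds for almost every pair, and hence
\[
h(t)\le C\int_0^t(1+|\log s|)\,L(h(s))\,ds .
\]
Osgood's lemma gives $h=0$. Thus $n_1=\tilde n_1$, and then $n=\tilde n$ by \eqref{eqn}.
\end{proof}

\end{document}
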